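\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ve}{\varepsilon}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
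\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Heights of Kleinian group orbits]
{The exceptional set for heights of Kleinian group orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any non-elementary subgroup of a Bianchi group with a rank two cusp, and let $\delta$ be its critical exponent, so that $\delta>1$. We prove that all but $O(N^{1-(\delta-1)/6+\ve})$ admissible integers up to $N$ are inverse heights of points of the orbit $\Gamma\cdot\mathbf j\subset\mathbb H^3$. Xiao and Zhang obtained an unspecified power saving for $\delta$ very close to $2$. We also disprove their local-global conjecture: every subgroup of a Bianchi group with $\delta>1$ has a subgroup of finite index which misses $\gg N^{1/2}$ admissible integers up to $N$.
\end{abstract}

\keywords{thin group, Bianchi groups, local-global principle, theta series, reciprocity obstruction}
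\subjclass[2020]{11F06, 11F27, 11N36, 11P55}

\maketitle

\section{Introduction}

A basic problem on thin groups, going back to Bourgain, Gamburd and Sarnak \cite{BGS}, is to describe the values of an integral polynomial on an orbit. When the orbit is large enough, one expects congruences to be almost the only constraint. Bourgain and Kontorovich proved this up to a set of density zero for Apollonian curvatures and for Zaremba's problem \cite{BK1,BK2}; see also \cite{FSZ,Zh1}. Zaremba's conjecture has since been settled by Shkredov for primes \cite{Sh} and by Zhang in general \cite{Zh2}. On the other hand, Haag, Kertzer, Rickards and Stange \cite{HKRS}, and then Rickards and Stange \cite{RS}, found that reciprocity laws can create infinitely many exceptions.

This paper concerns the case introduced by Xiao and Zhang \cite{XZ}. Let $\fD\ge1$ be squarefree, and let $\OO\supset\Z[\sqrt{-\fD}]$ be the ring of integers of $K=\Q(\sqrt{-\fD})$. A matrix $\gamma=\smat{a&b\\c&d}\in\SL_2(\OO)$ moves the point $\mathbf j$ of the upper half space $\mathbb H^3$ to a point of height $1/H(\gamma)$, where
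$$H(\gamma)=|c|^2+|d|^2 .$$
Let $\Gamma<\SL_2(\OO)$. A positive integer is \emph{admissible} if, for every $q$, it is congruent modulo $q$ to an element of $H(\Gamma)$. Write $\mathcal A(\Gamma)$ for the set of admissible integers, and
$$E_\Gamma(N)=\{n\le N:\ n\in\mathcal A(\Gamma),\ n\notin H(\Gamma)\}.$$
The critical exponent $\delta(\Gamma)\le2$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}\|\gamma\|^{-2s}$.

\begin{conjecture}[Xiao--Zhang \cite{XZ}]\label{conj}
If $\Gamma<\SL_2(\Z[\sqrt{-\fD}])$ is geometrically finite and $\delta(\Gamma)>1$, then $\#E_\Gamma(N)$ is bounded.
\end{conjecture}

The main theorem of \cite{XZ} gives $\#E_\Gamma(N)\ll N^{1-\eta}$ for some $\eta>0$, provided that $\Gamma$ is geometrically finite, contains a parabolic subgroup of rank two, and has $\delta(\Gamma)>\delta_0$, where $\delta_0$ is a constant very close to $2$. We remove the first and third hypotheses and give an explicit exponent.

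\begin{theorem}\label{mainthm}
Let $\Gamma$ be a non-elementary subgroup of $\SL_2(\OO)$ containing a parabolic subgroup of rank two, and let $\delta=\delta(\Gamma)$. For every $\ve>0$,
$$\#E_\Gamma(N)\ll_{\Gamma,\ve}N^{1-\frac{\delta-1}{6}+\ve}.$$
Moreover, for every $\eta<(\delta-1)/6$,
$$\frac{\#\,H(\Gamma)\cap[0,N]}{\#\,\mathcal A(\Gamma)\cap[0,N]}=1+O(N^{-\eta}).$$
\end{theorem}

A non-elementary Kleinian group with a parabolic subgroup of rank two always has $\delta>1$ (see \cite{Be,DOP}). So Theorem \ref{mainthm} saves a power for every such group. The parabolic fixed point need not be $\infty$.

Our second result shows that Conjecture \ref{conj} is false for every $\fD$. Let $\leg{c}{d}$ be the quadratic residue symbol of $K$, and put
$$\Gamma^\flat=\left\{\smat{a&b\\c&d}\in\Gamma:\ \smat{a&b\\c&d}\equiv I\pmod{16\fD},\ \leg cd=1\right\}.$$

\begin{theorem}\label{false}
Let $\Gamma$ be any subgroup of $\SL_2(\OO)$ with $\delta(\Gamma)>1$. Then $\Gamma^\flat$ is a subgroup of finite index in $\Gamma$, and there is an integer $L'\geq 1$ such that
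$$m^2\in\mathcal A(\Gamma^\flat)\setminus H(\Gamma^\flat)\qquad\text{for all positive } m\equiv-1\pmod{L'}.$$
In particular $\#E_{\Gamma^\flat}(N)\gg N^{1/2}$ for large $N$.
\end{theorem}

\begin{remark}
Passing to $\Gamma^\flat$ preserves the critical exponent, geometric finiteness and the existence of a rank two cusp. Hence there are counterexamples for every value $\delta>1$ that occurs, and there are counterexamples among lattices. An explicit one is generated by the matrices $\smat{1&z\\0&1}$ and $\smat{1&0\\z&1}$ with $z\in16\fD\OO$.
\end{remark}

\begin{remark}
By Theorem \ref{false}, the best bound that could hold for all the groups in Theorem \ref{mainthm} is $O(N^{1/2})$. We do not reach it: for $\delta=2$ our exponent is $5/6+\ve$. We prove no upper bound for groups without a rank two cusp.
\end{remark}

\begin{remark}
As in \cite{XZ}, the cusp supplies a family of shifted binary quadratic forms whose values lie in $H(\Gamma)$. The use of such families goes back to Sarnak \cite{Sa} and Bourgain--Fuchs \cite{BF}. In place of the circle method, we split the theta series of each form into an Eisenstein part and a cuspidal part. The Eisenstein part is nonnegative. The cuspidal parts of different forms are almost orthogonal, so it suffices that the forms outnumber their levels. This is the condition $\delta>1$. No spectral gap for $\Gamma$ is used.
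\end{remark}

\begin{remark}
Several ingredients are borrowed. The free semigroup in Lemma \ref{semigroup} is of the kind constructed by Bishop and Jones \cite{BJ}, and ensembles that factor at every scale appear in \cite{BK2}. The moment computation in Lemma \ref{tail} is in the spirit of Montgomery and Vaughan \cite{MV}. Treating shifted convolution sums with Poincar\'e series is Selberg's idea \cite{Se}. Theorem \ref{false} is prompted by \cite{HKRS,RS} and uses Kubota's character \cite{Ku}.
\end{remark}

\section{Setup of the Problem and the Theta Series}\label{setup}

\subsection{Setup of the problem}
Until Section \ref{recip}, $\Gamma$ is as in Theorem \ref{mainthm}. Let $D$ be the discriminant of $K$, $\Nm$ the norm of ideals, $\tau$ the divisor function, and $e(x)=e^{2\pi ix}$. Vectors are rows, with
$$\det(v,w)=v_1w_2-v_2w_1,\qquad \langle v,w\rangle=v_1\bar w_1+v_2\bar w_2 .$$
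A vector in $\OO^2$ is \emph{primitive} if its coordinates generate $\OO$, and \emph{primitive modulo} $\fa$ if they generate $\OO/\fa$. The value of $\ve$ may change from line to line. Implied constants may depend on $\ve$ and on all the data fixed in this section, but not on $N$.

After passing to a subgroup of index at most two, the given parabolic group consists of maps
$$n_u(z):v\mapsto v+z\det(v,u)u,$$
where $u\in\OO^2\setminus\{0\}$ is fixed and $z$ runs over a subgroup of $K$ of rank two. As $\Gamma$ is non-elementary, some $u'\in u\Gamma$ is not proportional to $u$. Since $\gamma^{-1}n_u(z)\gamma=n_{u\gamma}(z)$, there is an integer $\ell\ge1$ with $n_u(\ell\OO),\,n_{u'}(\ell\OO)\subset\Gamma$. The closure $\overline\Gamma$ of $\Gamma$ in $\prod_\fp\SL_2(\OO_\fp)$ then contains $n_u(\ell\OO_\fp)$ and $n_{u'}(\ell\OO_\fp)$ for each $\fp$. These opposite unipotent groups generate an open subgroup of $\SL_2(\OO_\fp)$, which is the whole group for almost all $\fp$. Thus $\overline\Gamma$ is open.

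Put $h=|u|^2$ and
$$\Omega=\{(\det(v,u),\langle v,u\rangle):\ v\in(0,1)\Gamma\}\subset\OO^2 .$$
If $(c,d)\in\Omega$ comes from $v$, then $hv=du+c(\bar u_2,-\bar u_1)$. Hence the ideal $c\OO+d\OO$ contains $h$, and
\begin{equation}\label{hH}
hH(\Gamma)=\{|c|^2+|d|^2:\ (c,d)\in\Omega\}.
\end{equation}
Applying $n_u(\ell z)$ to $v$ shows that
\begin{equation}\label{cusp}
(c,d)\in\Omega\quad\Longrightarrow\quad(c,d+\ell hcz)\in\Omega\quad\text{for all }z\in\OO.
\end{equation}

Fix integral representatives $\fb$ of the ideal classes of $K$. Fix a positive integer $L$, divisible by $2D\ell h|\det(u,u')|^2$ and by every $\Nm\fb$, such that $\overline\Gamma$ contains all matrices congruent to $I$ modulo $L$. Let $\chi$ be the quadratic character of $K$, regarded as a Dirichlet character modulo $L$.

We treat one arithmetic progression at a time. Fix $(c_0,d_0)\in\Omega$ with $c_0d_0\ne0$. Let $\fc_0$ and $\fd_0$ be the parts of the ideals $(c_0)$ and $(d_0)$ supported on the primes dividing $L$, and put $L_0=L\,\Nm\fc_0$ and $n_0=\Nm\fd_0$. Let $\mathcal X$ be the finite group of ray class characters modulo $L_0$ of the form $\xi\circ\Nm$, with $\xi$ a primitive Dirichlet character. Such a $\xi$ is unramified at each $p\nmid L$, because the local norm is onto on units there. So these $\xi$ have a common period $L_1$ composed of primes dividing $L$; we take the least one. Put
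$$M=L_0L_1n_0,\qquad m_0=|c_0|^2+|d_0|^2 .$$
Note that $M$ depends on $(c_0,d_0)$ only through $\fc_0$ and $\fd_0$.

Suppose that $(c,d)\in\Omega$ and $(c,d)\equiv(c_0,d_0)\pmod M$. Then
$$(c)=\fc_0\fc,\qquad(d)=\fd_0\fa_d,$$
where $\fc$ and $\fa_d$ are coprime to $L$ and to each other. Write $A_c=\Nm\fc$. For $m\equiv m_0\pmod M$ the number
\begin{equation}\label{mc}
m_c:=\frac{m-|c|^2}{n_0}\quad\text{is an integer, and}\quad m_c\equiv\Nm\fa_d\pmod{LL_1}.
\end{equation}
In particular $m_c$ is coprime to $L$ and $\chi(m_c)=1$.

Fix $1<\sigma<\delta$. Let $N$ be large, and put
$$T=N^{1/6},\qquad\mathcal I=\{m\in[N,2N]:\ m\equiv m_0\ (\mathrm{mod}\ M)\}.$$
In Lemma \ref{measure} we construct a measure $\nu$ on $\Omega$, of mass at most $1$, with the following properties.
\begin{enumerate}
\item[(P1)] On its support, $|c|^2,|d|^2\le T$, $(c,d)\equiv(c_0,d_0)\pmod M$, and $A_c$ is squarefree.
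\item[(P2)] Every point has mass $\ll T^{-\sigma}$.
\item[(P3)] If $(q,L)=1$ and $m\in\Z$, then
$P_q(m):=\nu\{|c|^2\equiv m\ (\mathrm{mod}\ q)\}\ll\min(q,T)^{1-\sigma}$.
\end{enumerate}
By (P1), $\fc$ is a product of distinct split primes, $\fc$ is coprime to $\bar\fc$, and $\OO/\fc=\Z/A_c\Z$.

\subsection{The theta series}
Let $\Cl_c$ be the ray class group of $K$ modulo $L_0\fc$. For $m\in\mathcal I$ define
$$R(m)=\int\#\Cl_c\cdot\#\{\fa\subset\OO:\ \Nm\fa=m_c,\ [\fa]=[\fa_d]\text{ in }\Cl_c\}\,d\nu(c,d).$$
If $\fa$ is counted here, then $\fd_0\fa=(w)$ for some $w\equiv d\pmod{L_0\fc}$. Since $\ell hc$ divides $L_0\fc$, \eqref{cusp} gives $(c,w)\in\Omega$, and $|c|^2+|w|^2=m$. Therefore
\begin{equation}\label{rep}
R(m)>0\quad\Longrightarrow\quad m\in hH(\Gamma).
\end{equation}

For a character $\psi$ of $\Cl_c$, put
$$\theta_\psi(z)=\sum_{(\fa,L_0\fc)=1}\psi(\fa)e(z\,\Nm\fa)=\sum_{n\ge1}\lambda_\psi(n)e(nz),\qquad q_c=|D|L_0^2A_c .$$
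We use a theorem of Hecke \cite[Theorem 4.8.2]{Mi}: unless $\psi$ comes from a Dirichlet character through the norm, $\theta_\psi$ is a cusp form of weight one on $\Gamma_0(q_c)$ with nebentypus $n\mapsto\leg Dn\psi(n\OO)$. If $\psi$ does come from a Dirichlet character, its conductor is stable under conjugation. The conductor then divides both $L_0\fc$ and $L_0\bar\fc$, so $\psi\in\mathcal X$.

By orthogonality $R(m)=\mathcal M(m)+\mathcal E(m)$, where
$$\mathcal M(m)=\int\sum_{\psi\in\mathcal X}\bar\psi(\fa_d)\lambda_\psi(m_c)\,d\nu,\qquad
\mathcal E(m)=\int\sum_{\psi\notin\mathcal X}\bar\psi(\fa_d)\lambda_\psi(m_c)\,d\nu .$$
In both sums $\psi$ is regarded as a character of $\Cl_c$. Section \ref{major} shows that $\mathcal M(m)\gg N^{-\ve}$ for most $m$ (Proposition \ref{mainprop}). Section \ref{minor} bounds $\mathcal E(m)$ in mean square (Proposition \ref{errorprop}).

\section{Some Lemmas}

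The aim of this section is to construct $\nu$. We write $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{semigroup}
Let $\Lambda<\SL_2(\C)$ be discrete and non-elementary, and let $0<\sigma'<\delta(\Lambda)$. There are $B>1$, a finite set $S\subset\Lambda$ and $v_*\in(0,1)\Lambda$ such that $\|s\|^2\le B$ for $s\in S$, $\#S\ge B^{\sigma'}$, and for each $j$ the map $(s_1,\dots,s_j)\mapsto v_*s_1\cdots s_j$ is injective on $S^j$.
\end{lemma}

\begin{proof}
Give $\mathbb P^1(\C)$ the metric $\dist(v,w)=|\det(v,w)|/(|v||w|)$. The singular value decomposition attaches to each $\gamma$ two points $a_\gamma,r_\gamma\in\mathbb P^1(\C)$ such that
\begin{equation}\label{svd}
\dist(v\gamma,a_\gamma)\le\frac{\|\gamma\|^{-2}}{\dist(v,r_\gamma)},\qquad
\|\gamma'\gamma^{-1}\|\ll\frac{\|\gamma'\|}{\|\gamma\|}+\frac{\|\gamma\|}{\|\gamma'\|}+\|\gamma\|\|\gamma'\|\dist(a_\gamma,a_{\gamma'}).
\end{equation}
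For each pair of points $(a,r)$ there is $g\in\Lambda$ with $ag\ne r$. By compactness, $\mathbb P^1(\C)^2$ is covered by finitely many products of balls $V\times V'$, each with an element $g\in\Lambda$ such that $(2V)g$ is at positive distance from $V'$. Here $2V$ is the concentric ball of twice the radius.

Take $\sigma'<\sigma''<\delta(\Lambda)$. For arbitrarily large $B_0$, at least $B_0^{\sigma''}$ elements $\gamma\in\Lambda$ satisfy $B_0/2<\|\gamma\|^2\le B_0$. For a positive proportion of them, $(a_\gamma,r_\gamma)$ lies in one and the same $V\times V'$. By the first inequality in \eqref{svd}, $g\gamma$ then maps $2V$ into a ball of radius $O(1/B_0)$ about $a_\gamma$, and this ball lies in $2V$. By the second inequality and discreteness, each of these balls meets $O(1)$ others. So we can select a set $S$ of $\gg B_0^{\sigma''}$ elements $g\gamma$ whose balls are disjoint. Put $B=\|g\|^2B_0$, with $B_0$ large.

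Of two fixed non-proportional vectors in $(0,1)\Lambda$, one is at distance $\gg1$ from $r_\gamma$, for any one of the selected $\gamma$. Its image $v_*$ under $\gamma$ has direction in $2V$. The ball containing the direction of $v_*s_1\cdots s_j$ determines $s_j$, and injectivity follows by induction.
\end{proof}

\begin{lemma}\label{count}
Let $w\in\OO^2$ be primitive modulo every prime not dividing $L$. The following bounds are uniform in $w$.
\begin{enumerate}
\item[(a)] If $\fa$ is coprime to $L$, there are $O(1)$ primitive $x\in\OO^2$ with $|x|^4<\Nm\fa$ and $\det(x,w)\in\fa$.
\item[(b)] If $(q,L)=1$ and $m\in\Z$, there are $O(q^{1+\ve})$ vectors $x\in\OO^2$ with $|x|^2\le q$ and $|\det(x,w)|^2\equiv m\pmod q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two such vectors satisfy $\det(x,x')\in\fa$ and $|\det(x,x')|^2<\Nm\fa$. So they are proportional, and they differ by a unit.

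(b) Write $\lambda(x)=\det(x,w)$. The kernel of $\lambda$ modulo $q$ has index $q^2$ in $\OO^2\cong\Z^4$, so by Minkowski's theorem it contains some $x_0\ne0$ with $|x_0|^2\ll q$. Choose $x_1\in Kx_0$ whose coordinates generate one of the fixed ideals $\fb$. Then $(\Nm\fb)x_0=\zeta x_1$ with $\zeta\in\OO$. With $t=|x_1|^2$ we have
$$\zeta\lambda(x_1)\equiv0\pmod q,\qquad|\zeta|^2t\ll q .$$
As $x_1$ is primitive modulo $q$, there is $x_2$ with $\det(x_2,x_1)\equiv1\pmod q$. The numbers $\lambda(x_1)$ and $\lambda(x_2)$ generate $\OO/q\OO$. After adding a multiple of $x_1$ to $x_2$, we may assume that $\lambda(x_2)$ is a unit modulo $q$.

Divide $\OO^2$ into lines $x'+\OO x_1$. The number $\Delta=\det(x,x_1)$ is constant on each line, and each value occurs on $O(1)$ lines. Only lines with $|\Delta|^2\le qt$ are relevant. We may choose the base point with $x'\equiv\Delta x_2\pmod q$. For $x=x'+zx_1$ the congruence becomes
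$$F_\Delta(z):=|\Delta\lambda(x_2)+z\lambda(x_1)|^2\equiv m\pmod q .$$
This is an integral polynomial in the two coordinates of $z\in\OO\cong\Z^2$, with quadratic part $|\lambda(x_1)|^2|z|^2$. Let $g$ be the greatest common divisor of $q$, $|\lambda(x_1)|^2$ and the two linear coefficients. If there is a solution, then $|\Delta|^2|\lambda(x_2)|^2\equiv m\pmod g$. This fixes $|\Delta|^2$ modulo $g$. Hence, for each $g\mid q$, there are $\ll q^\ve qt/g$ lines to consider.

Write $(F_\Delta(z)-F_\Delta(0))/g=A|z|^2+l(z)$ with $l$ linear, and detect the remaining congruence by additive characters modulo $q/g$. Consider a character of exact order $j$. If a prime $p$ divides $(A,j)$, then $l\not\equiv0\pmod p$, and translating $z$ by multiples of $j/p$ shows that the mean over $z$ vanishes. Otherwise the mean is a normalized binary Gauss sum, of modulus $1/j$. So the solutions have density at most $\tau(q)g/q$ in $\OO$. They form a union of classes modulo $\zeta$, and $z$ is confined to a disc of radius $(q/t)^{1/2}\gg|\zeta|$. Thus each line carries $\ll q^\ve g/t$ solutions. Multiplying by the number of lines and summing over $g\mid q$ gives (b).
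\end{proof}

We now define $\nu$. Choose $\sigma<\sigma'<\delta$ and $0<\omega<1/6$ with $(1-3\omega)\sigma'>\sigma$. Apply Lemma \ref{semigroup} to $\Lambda=\{\gamma\in\Gamma:\gamma\equiv I\pmod M\}$, which has finite index in $\Gamma$. Let $k$ be the largest integer with $B^k\le T^{1-3\omega}$, and let $X=\lfloor T^\omega\rfloor$. Let $\gamma_0\in\Gamma$ be such that $(0,1)\gamma_0$ gives the point $(c_0,d_0)$. An element $\gamma_1\in\Lambda\gamma_0$ will be chosen below from a finite set independent of $N$.

Choose $s_1,\dots,s_k\in S$ independently and uniformly. Independently of these, choose $z\in\OO\cong\Z^2$ uniformly with both coordinates in $[0,X)$. Put
$$v=v_*s_1\cdots s_k\gamma_1,$$
and let $(c,d)\in\Omega$ be the point given by $v\,n_{u'}(Mz)$. Then
\begin{equation}\label{linear}
c=\alpha z+\beta,\qquad\alpha=M\det(v,u')\det(u',u),\qquad\beta=\det(v,u).
\end{equation}
Call $v$ \emph{good} if no rational prime $p\nmid L$ divides $\det(v,u')$. Let $\nu$ be the distribution of $(c,d)$, restricted to the event that $v$ is good and $A_c$ is squarefree. We do not renormalize it.

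\begin{lemma}\label{measure}
One can choose $\gamma_1$ so that $v$ is good with probability at least $1/2$. The measure $\nu$ satisfies \textup{(P1)--(P3)}, and
\begin{equation}\label{div}
\Prob(c\in\fa)\ll(\Nm\fa)^{-\sigma'/2}\qquad\text{if }(\fa,L)=1\text{ and }\Nm\fa\le T .
\end{equation}
\end{lemma}

\begin{proof}
We have $|c|^2,|d|^2\ll T^{1-\omega}$, and (P1) follows. For fixed $z$, distinct words give distinct points. So each point has mass at most $B^{-k\sigma'}\ll T^{-\sigma}$, which is (P2).

Let $|v_*|^2\le t\le T^{1-3\omega}$, and let $j\le k$ be maximal with $|v_*|^2B^j\le t$. Condition on $z$ and $s_{j+1},\dots,s_k$. Then $x=v_*s_1\cdots s_j$ is uniformly distributed on a set of $\gg t^{\sigma'}$ primitive vectors with $|x|^2\le t$. Also $c=\det(x,w)$ for a fixed $w\in u\Gamma$, and Lemma \ref{count} applies to $w$. The bounds below are trivial when $t$ is bounded.

Taking $t=\frac12(\Nm\fa)^{1/2}$ and using Lemma \ref{count}(a), we get \eqref{div}. For $q\le T$, take $t=\min(q,T^{1-3\omega})$. Lemma \ref{count}(b) gives
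$$P_q(m)\ll q^{1+\ve}t^{-\sigma'}\le q^{1+\ve-(1-3\omega)\sigma'}\ll q^{1-\sigma}.$$
For $q>T$ the congruence determines $|c|^2$, and we apply the previous bound with a modulus in $[T/2,T]$ coprime to $L$. This proves (P3).

The proof of \eqref{div} applies equally to $\det(v,u')$, with a constant independent of $\gamma_1$. Let $p_0$ be a large constant, and let $\Pi$ be the product of the primes $p\le p_0$ not dividing $L$. By the choice of $L$, some finite subset of $\Lambda\gamma_0$ maps bijectively onto $\SL_2(\OO/\Pi\OO)$. If $\gamma_1$ is drawn uniformly from this subset, $v$ is uniform among the primitive vectors modulo $\Pi$. So each $p\mid\Pi$ divides $\det(v,u')$ with probability $1/\#\mathbb P^1(\OO/p\OO)\le p^{-2}$. Since $|\det(v,u')|^2\le T$, the probability that $v$ is not good is at most
$$\sum_{p\ge3}p^{-2}+O\Big(\sum_{p_0<p\le T^{1/2}}p^{-\sigma'}\Big)<\frac12 .$$
Some value of $\gamma_1$ does at least as well as the average.
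\end{proof}

\section{Main Term Analysis}\label{major}

For $(q,L)=1$ and $m\in\Z$ put
$$U_q(m)=\frac1q\sum_{\substack{a\ (\mathrm{mod}\ q)\\(a,q)=1}}\int e\Big(\frac{a(|c|^2-m)}q\Big)d\nu,\qquad
\fS_Q(m)=\sum_{\substack{q\le Q\\(q,L)=1}}\chi(q)U_q(m).$$
Then $U_q$ is real, $|U_q|\le1$, and
\begin{equation}\label{UP}
P_k(m)=\sum_{q\mid k}\frac qkU_q(m),\qquad U_q(m)=\sum_{g\mid q}\mu\Big(\frac qg\Big)\frac gqP_g(m).
\end{equation}
Let $Z=X^{1/6}$ and $Q_0=Z^{(\sigma-1)/2}$. Up to a constant, $Q_0$ is a fixed small power of $N$. The moduli up to $Q_0$ are handled by the variable $z$, and the larger ones by (P3).

\begin{lemma}\label{singular}
For $N\le m\le2N$ we have $\fS_{Q_0}(m)\gg1/\log N$.
\end{lemma}

\begin{proof}
We first replace $z$ in \eqref{linear} by a Haar distributed element of $\prod_{p\nmid L}\OO\otimes\Z_p$. Fix a good $v$ and a prime $p\nmid L$. If $\alpha$ is a unit at $p$, then $|\alpha z+\beta|^2\in\Z_p$ has density
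$$\rho^0(x)=\Big(1-\frac{\chi(p)}p\Big)\sum_{0\le i\le \operatorname{ord}_p(x)}\chi(p)^i .$$
Otherwise $p$ splits and exactly one prime $\fp$ above $p$ divides $\alpha$. Then $\fp\nmid\beta$, because $v$ is primitive and $u,u'$ are a basis modulo $\fp$. In this case the density is $1$. In both cases $p^2$ divides $|\alpha z+\beta|^2$ with probability at most $3p^{-2}$.

The indicator of the squarefree condition is $\sum\mu(g)$, summed over $g$ coprime to $L$ such that $g^2$ divides $|c|^2$. For squarefree $g$, this divisibility forces $c$ into one of at most $\tau(g^2)$ ideals of norm $g^2$. By \eqref{div}, the terms $g>Z$ contribute $O(Z^{1-\sigma})$ to $U_q(m)$. The same holds for Haar distributed $z$. A term with $g\le Z$ is periodic in $z$ modulo $qg^2$, so the replacement changes it by $O(qg^2/X)$. In total $\fS_{Q_0}(m)$ changes by
$$\ll Q_0\big(Z^{1-\sigma}+Q_0Z^3/X\big)\ll Q_0^{-1}.$$

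For fixed good $v$ and Haar distributed $z$, the complete series over $q$ is an Euler product. Let $\rho$ be the density found above, multiplied by the indicator of $p^2\nmid x$. Let $\rho_j$ be its mean on $m+p^j\Z_p$. The factor at $p$ is
\begin{equation}\label{euler}
\rho_0+\sum_{j\ge1}\frac{\chi(p)^j}{p^j}(\rho_j-\rho_{j-1})=\int_{\Z_p}\rho(x)\rho^0(m-x)\,dx .
\end{equation}
Here we used that $\rho^0(x)$ is the sum over $j\ge0$ of $\chi(p)^jp^{-j}$ times the Ramanujan sum modulo $p^j$ at $x$. The $x$ for which both $x$ and $m-x$ are units contribute at least $4/27$ to the integral.

The function $\rho$ has period $p^2$, is at most $2$, and equals a constant $1+O(1/p)$ on the units. Hence $1-3p^{-2}\le\rho_0\le1$. The term $j=1$ of \eqref{euler} is $O((p,m)p^{-2})$. The term $j=2$ is $O(p^{-2})$ and vanishes unless $p\mid m$. All later terms vanish. It follows that the Euler product is $\gg(\varphi(m)/m)^{O(1)}\gg1/\log N$. By Rankin's trick, the terms $q>Q_0$ contribute at most
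$$Q_0^{-1/2}\prod_p\big(1+O(p^{-3/2})\big)\prod_{p\mid m}\big(1+O(p^{-1/2})\big)\ll Q_0^{-1/2}N^\ve .$$
Since $v$ is good with probability at least $1/2$, the lemma follows.
\end{proof}

\begin{lemma}\label{tail}
Let $Q_0\le Q\le\sqrt{2N}$. For all but $O(N^{1+\ve}T^{1-\sigma})$ integers $m\in[N,2N]$,
$$\max_{Q<Q'\le2Q}|\fS_{Q'}(m)-\fS_Q(m)|\le(\log N)^{-4}.$$
\end{lemma}

\begin{proof}
Let $k$ be the least positive integer with $Q^k\ge T$. Then $k=O(1)$ and $Q^{2k}\le2N$. Define $\kappa\in(0,1)$ by $Q^\kappa=\min(Q,T)^{\sigma-1}$. Then $Q^{\kappa k}\ge T^{\sigma-1}$, and (P3) gives $P_g(m)\ll g^{-\kappa}$ for all $g\le2Q$ coprime to $L$.

Let $q\le 2Q$ be coprime to $L$, and let $q'\mid q$. The mean of $P_g$ on a class $m'$ modulo $q'$ is $P_{(g,q')}(m')\,(g,q')/g$. By \eqref{UP}, the mean of $|U_q|$ on this class is therefore
\begin{equation}\label{cond}
\le\frac1q\sum_{g\mid q}(g,q')P_{(g,q')}(m')\ll q^{-1+\ve}q'^{\,1-\kappa}.
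\end{equation}

Let $q_1,\dots,q_{2k}\in(Q,2Q]$ be coprime to $L$, with product $\Pi$ and least common multiple $l$. Let $J(q_1,\dots,q_{2k})$ be the mean of $U_{q_1}\cdots U_{q_{2k}}$ over a period. The frequencies of $U_q$ have exact denominator $q$. So $J=0$ unless each prime power exactly dividing $l$ divides at least two of the $q_i$. In that case $l^2\le\Pi$, and so $\Pi/l\ge Q^k$.

Put $q_i'=(q_i,\operatorname{lcm}(q_1,\dots,q_{i-1}))$, so that $\prod q_i'=\Pi/l$. Apply \eqref{cond} to $(q_i,q_i')$ for $i=2k,\dots,1$ in turn. When $J\neq0$ this gives
$$|J|\ll N^\ve\,\Pi^{-1}(\Pi/l)^{1-\kappa}\le N^\ve l^{-1}Q^{-\kappa k}\le N^\ve l^{-1}T^{1-\sigma}.$$
Each $l$ arises from at most $\tau(l)^{2k}$ tuples. Hence
\begin{equation}\label{tuples}
\sum_{q_1,\dots,q_{2k}}|J(q_1,\dots,q_{2k})|\ll N^\ve T^{1-\sigma}.
\end{equation}

Choose a Schwartz function $W\ge0$ with $W\ge1$ on $[1,2]$, whose Fourier transform is supported in $|\xi|<4^{-k}/2$. Since $l\le4^k\cdot2N$, Poisson summation gives
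$$\sum_mW(m/N)\,U_{q_1}(m)\cdots U_{q_{2k}}(m)=N\widehat W(0)J(q_1,\dots,q_{2k}).$$
The set of integers in $(Q,Q']$ is a disjoint union of $O(\log N)$ blocks of the form $(a2^j,(a+1)2^j]\cap\Z$. Each integer lies in $O(\log N)$ blocks $I\subset(Q,2Q]$. By \eqref{tuples},
\begin{align*}
\sum_{N\le m\le2N}\max_{Q'}|\fS_{Q'}(m)-\fS_Q(m)|^{2k}
&\ll N^\ve\sum_I\sum_mW(m/N)\Big(\sum_{q\in I}\chi(q)U_q(m)\Big)^{2k}\\
&\ll N^{1+\ve}T^{1-\sigma}.
\end{align*}
Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{mainprop}
For all but $O(N^{1+\ve}T^{1-\sigma})$ integers $m\in\mathcal I$, we have $\mathcal M(m)\gg N^{-\ve}$.
\end{proposition}

\begin{proof}
Let $r(n)$ be the number of ideals of norm $n$. If $\psi\in\mathcal X$ and $\Nm\fa=m_c$, then $\psi(\fa)=\psi(\fa_d)$ by \eqref{mc}. Hence
$$\mathcal M(m)=\#\mathcal X\int\#\{\fa:\ \Nm\fa=m_c,\ (\fa,\fc)=1\}\,d\nu .$$
If $r(m_c)>0$, the integrand is at least $1$, since each prime factor $\fp\mid\fc$ of an ideal can be replaced by $\bar\fp$. Therefore
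\begin{equation}\label{Mr}
\mathcal M(m)\gg N^{-\ve}\int r(m_c)\,d\nu .
\end{equation}

We have $r(m_c)=\sum_{k\mid m_c}\chi(k)$. Complementary divisors contribute equally, because $\chi(m_c)=1$. Put $Y=(m/n_0)^{1/2}$, so that $Y-1<m_c^{1/2}\le Y$. For $k$ coprime to $L$, the condition $k\mid m_c$ means $|c|^2\equiv m\pmod k$. Using (P3) for the single divisor $k=\lfloor Y\rfloor$, and then \eqref{UP}, we get
\begin{align*}
\int r(m_c)\,d\nu&=2\sum_{k\le Y}\chi(k)P_k(m)+O(T^{1-\sigma})\\
&=2\sum_{q\le Y}\chi(q)U_q(m)\sum_{j\le Y/q}\frac{\chi(j)}j+O(T^{1-\sigma}).
\end{align*}
The inner sum is $L(1,\chi)+O(q/Y)$, and $L(1,\chi)>0$. By Lemma \ref{singular}, the terms $q\le Q_0$ contribute $\gg1/\log N$.

As a function of $q$, the inner sum has total variation $O(\log N)$. Apply Lemma \ref{tail} with $Q=2^iQ_0$ for all relevant $i$, and sum by parts. Outside a set of $O(N^{1+\ve}T^{1-\sigma})$ values of $m$, the terms $q>Q_0$ contribute $O((\log N)^{-2})$. The proposition now follows from \eqref{Mr}.
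\end{proof}

\section{Error Term Analysis}\label{minor}

\begin{proposition}\label{errorprop}
We have $\sum_{m\in\mathcal I}|\mathcal E(m)|^2\ll N^{1+\ve}T^{1-\sigma}$.
\end{proposition}

In Sections \ref{minor}--\ref{poincare}, $z=x+iy$ lies in the upper half plane $\mathbb H^2$, and $d\mu=y^{-2}dx\,dy$. The groups $\Gamma_0(q)$ and $\Gamma_1(q)$ are the usual subgroups of $\SL_2(\Z)$, and $f|g$ is the action of weight one. We write $\Gamma_\infty$ for the group of integer translations. The proof uses two estimates, which are established in the next two sections.

\begin{lemma}\label{trace}
Let $c$ occur in the support of $\nu$, and let $f=\sum_{\psi\notin\mathcal X}b_\psi\theta_\psi$, where $\psi$ runs over characters of $\Cl_c$. For $y\ge1/2$,
$$\Phi_f(z):=\sum_{g\in\Gamma_1(q_c)\backslash\SL_2(\Z)}y\,|(f|g)(z)|^2\ll A_c^{2+\ve}\sum_\psi|b_\psi|^2 .$$
\end{lemma}

\begin{lemma}\label{Pnorm}
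Let $q\ge3$ and $0<|t|\le N$ be integers. Let $\phi$ be a measurable function supported on $[1/N,2/N]$ with $\phi\ll1$. Then
$$P(z)=\sum_{g\in\Gamma_\infty\backslash\Gamma_1(q)}\phi(\operatorname{Im}gz)\,e(t\operatorname{Re}gz)$$
satisfies
$$\int_{\Gamma_1(q)\backslash\mathbb H^2}|P|^2d\mu\ll N+N^{3/2+\ve}q^{-3/2}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{errorprop}]
Put
$$b(c,\psi)=\sum_d\nu(c,d)\bar\psi(\fa_d),\qquad f_c=\sum_{\psi\notin\mathcal X}b(c,\psi)\theta_\psi,\qquad b_c=\Big(\sum_{\psi\notin\mathcal X}|b(c,\psi)|^2\Big)^{1/2}.$$
We have $\#\Cl_c\ll A_c$. Moreover,
\begin{equation}\label{class}
\text{each class of $\Cl_c$ contains $\ll1+V/A_c$ integral ideals of norm at most $V$.}
\end{equation}
Indeed, these ideals have the form $w\fb^{-1}$ with $w\in\fb$ and $|w|^2\ll V$, where $w$ lies in $O(1)$ classes modulo $\fc$. By Parseval's identity, \eqref{class} and (P2),
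\begin{equation}\label{l2}
\sum_cb_c^2\le\sum_c\#\Cl_c\sum_{\mathcal C\in\Cl_c}\Big(\sum_{d:\,\fa_d\in\mathcal C}\nu(c,d)\Big)^2
\ll\sum_cA_c\cdot\frac T{A_c}\,T^{-\sigma}\sum_d\nu(c,d)\le T^{1-\sigma}.
\end{equation}

The numbers $t_c=(|c|^2-|c_0|^2)/n_0$ are integers with $|t_c|\le T$. Write $m\in\mathcal I$ as $|c_0|^2+n_0n$. Then $m_c=n-t_c$, so $\mathcal E(m)$ is the $n$-th Fourier coefficient of $\sum_ce(t_cz)f_c(z)$.

Divide the values of $c$ into $O(N^\ve)$ sets, in each of which the norms $|c|^2$ are distinct. It is enough to treat one set. In it the $A_c$ are distinct, and so are the $t_c$. Since $n\le2N$, the mean square in question is
$$\ll\int_{1/N}^{2/N}\!\int_0^1y\,\Big|\sum_ce(t_cz)f_c(z)\Big|^2d\mu=\sum_{c,c'}I(c,c'),$$
where
$$I(c,c')=\int_{1/N}^{2/N}\!\int_0^1yf_c(z)\overline{f_{c'}(z)}\,e^{-2\pi(t_c+t_{c'})y}\,e((t_c-t_{c'})x)\,d\mu .$$
For $c=c'$, the divisor bound and \eqref{class} give
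\begin{equation}\label{diag}
I(c,c)\ll N^\ve\sum_{(\fa,L_0\fc)=1}\Big|\sum_{\psi\notin\mathcal X}b(c,\psi)\psi(\fa)\Big|^2e^{-\Nm\fa/N}\ll N^{1+\ve}b_c^2 .
\end{equation}

Let $c\ne c'$. Put $A=A_c$, $A'=A_{c'}$ and $q=\operatorname{lcm}(q_c,q_{c'})\ge AA'/(A,A')$. The function $yf_c\overline{f_{c'}}$ is invariant under $\Gamma_1(q)$. By unfolding,
$$I(c,c')=\int_{\Gamma_1(q)\backslash\mathbb H^2}yf_c\overline{f_{c'}}\,P\,d\mu,$$
where $P$ is as in Lemma \ref{Pnorm} with $t=t_c-t_{c'}$. As $\Gamma_1(q)=\Gamma_1(q_c)\cap\Gamma_1(q_{c'})$, the coset space of $\Gamma_1(q)$ in $\SL_2(\Z)$ embeds in the product of the other two coset spaces. So Lemma \ref{trace} gives
$$\int_{\Gamma_1(q)\backslash\mathbb H^2}|yf_c\overline{f_{c'}}|^2d\mu\le\int_{\SL_2(\Z)\backslash\mathbb H^2}\Phi_{f_c}\Phi_{f_{c'}}\,d\mu\ll(AA')^{2+\ve}b_c^2b_{c'}^2 .$$
By the Cauchy--Schwarz inequality, and because $A,A'\le T$,
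\begin{align*}
I(c,c')&\ll N^\ve AA'\big(N^{1/2}+N^{3/4}q^{-3/4}\big)b_cb_{c'}\\
&\ll N^\ve\big(T^2N^{1/2}+T^{1/2}N^{3/4}(A,A')\big)\big(b_c^2+b_{c'}^2\big).
\end{align*}
Since $\sum_{A'\le T}(A,A')\le\tau(A)T$, this and \eqref{diag} yield
$$\sum_{c,c'}I(c,c')\ll N^\ve\big(N+T^3N^{1/2}+T^{3/2}N^{3/4}\big)\sum_cb_c^2 .$$
For $T=N^{1/6}$ the three terms in the bracket are equal. The proposition follows from \eqref{l2}.
\end{proof}

\section{Estimate for $\Phi_f$}

We prove Lemma \ref{trace}. Write $A=A_c$.

Summing first over $\Gamma_1(q_c)\backslash\Gamma_0(q_c)$, we see that there are no cross terms in $\Phi_f$ between forms of different nebentypus. Since $\Z$ maps onto $\OO/\fc$, the classes of rational integers form a subgroup of bounded index in $\Cl_c$. So each nebentypus arises from $O(1)$ characters $\psi$, and it suffices to treat $f=\theta_\psi$.

Let $g\in\SL_2(\Z)$. As $\theta_\psi$ is a cusp form,
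$$(\theta_\psi|g)(z)=\sum_{t\in q_c^{-1}\Z,\ t>0}a_g(t)e(tz).$$
Group the exponents by their class modulo $1$, and apply the Cauchy--Schwarz inequality in each class. For $y\ge1/2$ this gives
$$\frac1{q_c}\sum_{j=1}^{q_c}|(\theta_\psi|g)(z+j)|^2\ll\sum_{t>0}|a_g(t)|^2e^{-2\pi ty}.$$
The function $\Phi_f$ has period $1$, and there are $O(A^2)$ cosets. It is therefore enough to prove, uniformly in $g$, that
\begin{equation}\label{goal}
\sum_{t>0}|a_g(t)|^2e^{-2\pi ty}\ll A^\ve/y\qquad(y\ge1/2).
\end{equation}
Changing $g$ within its coset and changing its sign, we may assume that $g=\smat{a&b\\k&l}$ with $k>0$.

Split $\theta_\psi$ according to ideal classes. Up to the number of units of $K$, each part is
$$\theta(z)=\sum_{w\in\fb}\beta(w)e(F(w)z),\qquad F(w)=\frac{|w|^2}{\Nm\fb},\qquad\beta(w)=\psi(w\fb^{-1}).$$
Here $\beta(w)=0$ unless $w\fb^{-1}$ is coprime to $L_0\fc$. Identify $\fb$ with $\Z^2$, so that $F$ is an integral binary form of discriminant $D$. By the Chinese remainder theorem $\beta=\prod_p\beta_p$, where $\beta_p$ is a function on $\Z_p^2$ with $|\beta_p|\le1$, and:
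\begin{itemize}
\item $\beta_p=1$ if $p\nmid LA$;
\item $\beta_p$ has period $L_0$ if $p\mid L$;
\item if $p\mid A$, then in suitable coordinates on $\Z_p^2$ we have $F=w_1w_2$ and $\beta_p=\psi_p(w_1)$, where $\psi_p$ is a Dirichlet character modulo $p$, possibly principal.
\end{itemize}

Write $gz=a/k-1/(k(kz+l))$. Expand the periodic function $\beta(w)e(aF(w)/k)$ in additive characters and apply Poisson summation. The result is
\begin{equation}\label{poisson}
(\theta|g)(z)=\frac{-i}{\sqrt{|D|}}\sum_{\xi\in\Q^2}G(\xi)\,e\big(F^*(\xi)(z+l/k)\big).
\end{equation}
Here $F^*(\xi)=F(\xi_2,-\xi_1)/|D|$ is the dual form, and $G(\xi)$ is $k$ times the mean over $w\in\Z^2$ of $\beta(w)e((aF(w)-\xi\cdot w)/k)$. Thus $G=\prod_pG_p$, where for $p^j\parallel k$
$$G_p(\xi)=p^j\int_{\Z_p^2}\beta_p(w)\,e_p\Big(\frac{aF(w)-\xi\cdot w}k\Big)dw,$$
and $e_p$ is the standard additive character of $\Q_p$. Note that $p\nmid a$ when $j\ge1$. There are three cases.

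Let $p\nmid LA$. Translating $w$ by $p^j\Z_p^2$ shows that $G_p(\xi)=0$ unless $\xi\in\Z_p^2$. In that case $G_p$ is a normalized binary Gauss sum, and $|G_p|\le1$.

Let $p\mid L$. Expand $\beta_p$ in $O(1)$ additive characters of period $L_0$ and argue in the same way. The Gauss sums are now bounded by $|D|^{1/2}$. So $G_p\ll1$, and $G_p(\xi)=0$ unless $L_0\xi\in\Z_p^2$.

Let $p\mid A$. In the coordinates dual to $w_1,w_2$ we have $F^*=\xi_1\xi_2$. The integral over $w_2$ imposes $aw_1-\xi_2\in p^j\Z_p$, and in particular $\xi_2\in\Z_p$. If $j\ge1$, this confines $w_1$ to one class modulo $p^j$, on which $\psi_p$ is constant. Then $|G_p|\le1$, and $G_p=0$ unless $\xi_1\in\Z_p$. If $j=0$, the integral over $w_1$ is a normalized Gauss sum modulo $p$. Its modulus is at most $1$ if $\xi_1\in\Z_p$, at most $p^{-1/2}$ if $\operatorname{ord}_p(\xi_1)=-1$, and $0$ otherwise.

Suppose that $G(\xi)\ne0$, and let $r$ be the product of the primes $p\mid A$ at which $\xi$ is not integral. With $D_0=|D|L_0^2$, we have shown that
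$$rL_0\xi\in\Z^2,\qquad n:=rD_0F^*(\xi)\in\Z,\qquad G(\xi)\ll r^{-1/2}.$$
For given $r$ and $n\ge1$ there are $O((An)^\ve)$ such $\xi$. By \eqref{poisson} and the Cauchy--Schwarz inequality over $r\mid A$ and the ideal classes,
$$\sum_{t>0}|a_g(t)|^2e^{-2\pi ty}\ll A^\ve\sum_{r\mid A}\frac1r\sum_{n\ge1}n^\ve e^{-2\pi ny/(rD_0)}\ll\frac{A^\ve}y .$$
This proves \eqref{goal}, and with it Lemma \ref{trace}.\qed

\section{Estimate for $P$}\label{poincare}

We prove Lemma \ref{Pnorm}. Unfolding one factor,
$$\int_{\Gamma_1(q)\backslash\mathbb H^2}|P|^2d\mu=\int_0^\infty\!\int_0^1\overline{\phi(y)}\,e(-tx)P(z)\,d\mu .$$
The identity coset in $P$ contributes $O(N)$. The other cosets correspond to coprime bottom rows $(k,l)$ with $k\ne0$, $q\mid k$ and $l\equiv1\pmod q$. Group them by $l$ modulo $k$, and replace $x$ by $x-l/k$. Their contribution becomes $\sum_kS(k)J(k)$, where
\begin{gather*}
S(k)=\sum_{\substack{l\ (\mathrm{mod}\ k),\ (l,k)=1\\ l\equiv1\ (\mathrm{mod}\ q)}}e\Big(\frac{t(l+\bar l)}k\Big),\qquad l\bar l\equiv1\pmod k,\\
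J(k)=\int_{\mathbb H^2}\overline{\phi(y)}\,\phi\Big(\frac y{k^2|z|^2}\Big)e\Big(-tx-\frac{tx}{k^2|z|^2}\Big)d\mu .
\end{gather*}
On the support of the integrand, $y\ge1/N$ and $k^2|z|^2\le2$. Hence $J(k)\ll N/|k|$, and $J(k)=0$ for $|k|>2N$.

Write $|k|=k_1k_2$ with $q\mid k_1\mid q^\infty$ and $(k_2,q)=1$. Then $S(k)$ is the product of a sum modulo $k_1$ with $k_1/q$ terms and a complete Kloosterman sum modulo $k_2$. Weil's bound \cite[Corollary 11.12]{IK} gives
$$|S(k)|\le\frac{k_1}q\,\tau(k_2)\,(t,k_2)^{1/2}k_2^{1/2}.$$
Since $t\ne0$, it follows that
$$\sum_k|S(k)J(k)|\ll\frac{N^{1+\ve}}q\sum_{k_1\le 2N}\ \sum_{k_2\le2N/k_1}\frac{(t,k_2)^{1/2}}{k_2^{1/2}}
\ll\frac{N^{3/2+\ve}}q\sum_{\substack{q\mid k_1\mid q^\infty\\k_1\le 2N}}k_1^{-1/2}\ll\frac{N^{3/2+\ve}}{q^{3/2}} .$$
This proves Lemma \ref{Pnorm}.\qed

\section{A Reciprocity Obstruction}\label{recip}

The obstruction in Theorem \ref{false} comes from the following identity.

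\begin{lemma}\label{identity}
Let $c,d\in\OO$ be coprime, with $c\equiv0$ and $d\equiv1\pmod{16\fD}$. If $|c|^2+|d|^2=m^2$ for a positive integer $m$, then
$$\leg cd=\leg{-\fD}m,$$
where the right side is the Jacobi symbol.
\end{lemma}

\begin{proof}
Write $c=c_1+c_2\sqrt{-\fD}$ with $c_1,c_2\in8\fD\Z$. Note that $(m,2\fD)=1$. Put
$$t=2(m+c_1)>0,\qquad t'=2(m-c_1)>0,\qquad b=-\fD|d|^2 .$$
A direct computation gives
\begin{equation}\label{two}
ct=(c+m)^2-|d|^2,\qquad\fD tt'=(2\fD c_2)^2-4b .
\end{equation}
Let $(\cdot,\cdot)_p$ be the Hilbert symbol of $\Q_p$. We claim that for $p\nmid2\fD$,
\begin{equation}\label{local}
(t,b)_p=\prod_{\fp\mid p,\ \fp\mid d}\leg c\fp^{\operatorname{ord}_\fp(d)}.
\end{equation}
For a rational integer $x$ coprime to $p$ we have
\begin{equation}\label{unit}
(x,b)_p=\leg xp^{\operatorname{ord}_p(b)}=\prod_{\fp\mid p,\ \fp\mid d}\leg x\fp^{\operatorname{ord}_\fp(d)}.
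\end{equation}
If $p\nmid t$, the first identity in \eqref{two} shows that $ct$ is a nonzero square modulo each $\fp$ in the product. So \eqref{local} follows from \eqref{unit} with $x=t$.

If $p\mid t$ and $p\nmid b$, the second identity shows that $b$ is a square modulo $p$. Then both sides of \eqref{local} equal $1$.

Suppose that $p\mid t$ and $p\mid b$. Then $p\mid c_2$ by \eqref{two}, and $p\nmid c_1$ because $c$ and $d$ are coprime. Hence
$$\fD t'\equiv-4\fD c_1\equiv(2\sqrt{-\fD})^2c\pmod p,$$
and this is a unit. By \eqref{two}, $\fD tt'$ is a norm from $\Q(\sqrt b)$, so $(t,b)_p=(\fD t',b)_p$. Now \eqref{local} follows from \eqref{unit} with $x=\fD t'$. This proves the claim.

For $p\mid2\fD$, both $|d|^2$ and $t/(2m)$ are squares in $\Z_p$, so $(t,b)_p=(2m,-\fD)_p$. Since $t$ and $2m$ are positive, two applications of Hilbert's product formula give
$$\leg cd=\prod_{p\nmid2\fD}(t,b)_p=\prod_{p\mid2\fD}(2m,-\fD)_p=\prod_{p\nmid2\fD}(2m,-\fD)_p=\leg{-\fD}m .$$
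This proves the lemma.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $(c_0,d_0)$ and $\sigma$ as in Section \ref{setup}. If $m\in\mathcal I$ is not in $hH(\Gamma)$, then $\mathcal E(m)=-\mathcal M(m)$ by \eqref{rep}. By Propositions \ref{mainprop} and \ref{errorprop}, the number of such $m$ is $O(N^{1+\ve}T^{1-\sigma})$. Take $\sigma$ close to $\delta$ and sum over dyadic ranges. This gives
\begin{equation}\label{progression}
\#\{1\le m\le N:\ m\equiv m_0\ (\mathrm{mod}\ M),\ m\notin hH(\Gamma)\}\ll N^{1-\frac{\delta-1}6+\ve}.
\end{equation}

It remains to cover $h\mathcal A(\Gamma)$ by finitely many of these progressions. Let $\Z_L=\prod_{p\mid L}\Z_p$, and let $\overline\Omega$ be the closure of $\Omega$ in $(\OO\otimes\Z_L)^2$. It is compact, and it is open because $\overline\Gamma$ is open. Its image $\Sigma\subset\Z_L$ under $|c|^2+|d|^2$ is compact and contains $h\mathcal A(\Gamma)$, by \eqref{hH}.

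Let $x=(x_p)\in\Sigma$, and take a point of $\overline\Omega$ above it. For each $p\mid L$, the component of this point is nonzero. It is therefore a smooth point of the geometrically irreducible quadric $|c|^2+|d|^2=x_p$ over $\Q_p$. Every neighbourhood of it is Zariski dense in the quadric, and $|c|^2|d|^2$ does not vanish identically there. So we can move the point inside $\overline\Omega$, keeping it above $x$, until $|c|^2|d|^2\ne0$ in every $\Z_p$.

All $(c_0,d_0)\in\Omega$ close enough to the new point have the same ideals $\fc_0,\fd_0$, and hence the same $M$. Taking one closer still, we get $x\equiv m_0\pmod M$. Thus the open sets $m_0+M\Z_L$ cover $\Sigma$, and finitely many of them suffice. The bound for $\#E_\Gamma(N)$ now follows from \eqref{progression}.

Finally, \eqref{progression} shows that $H(\Gamma)\subset\mathcal A(\Gamma)$ has positive lower density. This gives the second assertion.
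\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Kubota \cite{Ku} proved that, for totally imaginary $K$, the map $\smat{a&b\\c&d}\mapsto\leg cd$ is a homomorphism from the principal congruence subgroup of level $4$ in $\SL_2(\OO)$ to $\{\pm1\}$. Here the symbol is $1$ when $c=0$; see also \cite{BMS}. Hence $\Gamma^\flat$ is a subgroup of finite index in $\Gamma$, and $\delta(\Gamma^\flat)>1$.

A discrete subgroup which is not Zariski dense in the real algebraic group $\SL_2(\C)$ is elementary or preserves a circle, so its critical exponent is at most $1$. Thus $\Gamma^\flat$ is Zariski dense in the simply connected, $\Q$-simple group $\operatorname{Res}_{K/\Q}\SL_2$. By strong approximation for Zariski dense subgroups \cite{No,We}, its closure in $\prod_p\SL_2(\OO\otimes\Z_p)$ is open. So this closure contains all matrices congruent to $I$ modulo some $L'$, and we may assume that $16\fD\mid L'$.

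Let $m>0$ and $m\equiv-1\pmod{L'}$. For $p\nmid m$ put $g_p=\smat{-1/m&0\\0&-m}$. A prime $p\mid m$ is unramified in $K$, so the $p$-adic unit $m^2-1$ is the norm of some $d_p\in\OO\otimes\Z_p$. For such $p$ put $g_p=\smat{0&-1\\1&d_p}$. The element $(g_p)$ is congruent to $I$ modulo $L'$, so it lies in the closure of $\Gamma^\flat$. Since $H(g_p)=m^2$ for every $p$, the integer $m^2$ is admissible for $\Gamma^\flat$.

On the other hand $\leg{-\fD}m=-1$, because $m\equiv-1\pmod{4\fD}$. By Lemma \ref{identity}, no $\gamma\in\Gamma^\flat$ has $H(\gamma)=m^2$.
\end{proof}

\end{document}
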